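\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\T{\mathcal T}
\def\LL{\mathcal L}
\def\Sol{\mathcal S}
\def\Hyp{\mathbb H}

\title{On the Wheeler-DeWitt equation for Kasner-like cosmologies with spatial curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every smooth solution of the Wheeler-DeWitt equation with compactly supported data is shown to vanish uniformly at the singularity, for all diagonal Bianchi models of class A. The exact curvature potential is kept, and a cosmological constant or a self-interacting scalar field is allowed. For types VIII and IX without scalar field we obtain the sharp rate of decay and prove that the rescaled wave function converges to a state of the hyperbolic quantum billiard. The map to billiard states is injective, preserves the Klein-Gordon product and has dense range.
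\end{abstract}

\section{Introduction}

A basic question about a wave function of the universe is how it behaves where the classical geometry is singular. DeWitt proposed that it should vanish there~\cite{DeWitt}. Anisotropic cosmologies are the natural place to test this, since the classical approach to a singularity is described by Kasner epochs separated by bounces on the spatial curvature~\cite{BKL}.

For flat Kasner-like metrics, Maceda~\cite{Maceda} studied particular solutions of the Wheeler-DeWitt equation and suggested that regular ones should exist well beyond empty space. Kiefer, Kwidzinski and Piontek~\cite{KKP} noted that in the flat vacuum case all compactly supported wave packets decay, by the dispersive estimate for the free wave equation. They also treated flat models with matter, and reserved Bianchi IX for later work. See also~\cite{Kwidzinski}, and~\cite{LM2} for a recent solvable flat model.

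For the oscillatory types VIII and IX, the descriptions of the general solution near the singularity that we know of rest on approximations. Misner~\cite{Misner69} used a box and an adiabatic expansion. Bergeron, Czuchry, Gazeau and Ma{\l}kiewicz~\cite{BCGM} kept the exact potential but studied its spectrum at frozen volume. Lo Franco and Montani~\cite{LM1} treated one wall at a time. The work closest to ours replaces the potential by infinitely steep walls, which gives a billiard in hyperbolic space~\cite{Misner72,DHN,Koehn,HY}. Kleinschmidt, Koehn and Nicolai~\cite{KKN} showed that the modes of such a billiard oscillate and tend to zero at the singularity. As far as we know, it has not been proved that solutions of the exact equation approach those of the billiard, or even that they decay.

We prove both statements here. Let $e^{-3\Omega}$ be the volume, $\beta$ the anisotropy, and $t=\Omega+c$ with $c$ a large constant. For types VIII and IX with any cosmological constant, every smooth solution with compactly supported data satisfies
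$$
\Psi=\rho^{-1/2}\sum_j\left(a_j\rho^{-i\omega_j}+b_j\rho^{i\omega_j}\right)f_j(z)+O(\Omega^{-11/20})
$$
uniformly in $\beta$ as $\Omega\to\infty$. Here $\rho^2=t^2-|\beta|^2$, $z=(t,\beta)/\rho$, and the $f_j$ are the Dirichlet eigenfunctions of an ideal hyperbolic triangle, with eigenvalues $\frac14+\omega_j^2$. We obtain $\sup_\beta|\Psi|=O(\Omega^{-1/2})$, and no non-zero solution of this class decays faster. Uniform decay is also proved for all other class A types, and in the presence of a scalar field with a potential of either sign.

Section 2 sets up the hamiltonian. In section 3 we quantize it and prove decay, using commuting vector fields and hyperboloids in the manner of Klainerman~\cite{Klainerman}. Section 4 contains the billiard limit, and section 5 adds the scalar field. Two elementary computations are left to the Appendix.

\section{Classical description}

We take the diagonal metrics
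$$
ds^2=N^2d\eta^2-\sum_{i=1}^3e^{2\alpha_i}(\theta^i)^2,\qquad d\theta^1=n_1\theta^2\wedge\theta^3\quad\mbox{and cyclically},
$$
with $n_i\in\{0,\pm1\}$. The flat case of~\cite{Maceda} is $n_i=0$, and types VIII and IX are those with $n_1n_2n_3\ne0$. Put $\zeta=\sum_i\alpha_i$ and $A_i=e^{2\alpha_i}$. The spatial curvature scalar is $-\frac12e^{-2\zeta}W$, where
$$
W=\sum_in_i^2A_i^2-2\sum_{i<j}n_in_jA_iA_j .
$$
With $8\pi G=1$ and unit coordinate volume, the lagrangian and hamiltonian are
\begin{gather}
L=-\frac{e^\zeta}N\sum_{i<j}\dot\alpha_i\dot\alpha_j-N\Big(\frac14e^{-\zeta}W+\Lambda e^\zeta\Big),\nonumber\\
H=\frac N4e^{-\zeta}\Big[\sum_i\pi_i^2-2\sum_{i<j}\pi_i\pi_j+W+4\Lambda e^{2\zeta}\Big].\label{ham}
\end{gather}

Misner's variables are defined by $\alpha_i=-\Omega+2e_i\cdot\beta$, where $\beta\in\mathbb R^2$ and $e_1,e_2,e_3$ are unit vectors with sum zero. The singularity is at $\Omega=+\infty$. With $t=\Omega+c$ one has
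$$
A_i=e^{2c}e^{-w_i},\qquad w_i=2t-4e_i\cdot\beta .
$$
Inside the cone $|\beta|<t$ we have $w_i+w_j>0$ for $i\neq j$, so that $A_iA_j$ is bounded there. A single $A_i$ can still be exponentially large.

We split the potential as $3W+12\Lambda e^{-6\Omega}=P+m$, with
$$
P=3W+15e^{-4\Omega},\qquad m=12\Lambda e^{-6\Omega}-15e^{-4\Omega}.
$$
For some $\gamma>0$ the second term obeys, in the cone,
\be
|m|+|m_t|+|m_{tt}|+|\nabla m|\le Ce^{-\gamma t}.\label{m}
\ee
Let $S=t\partial_t+\beta\cdot\nabla$ and $\LL=1+|\ln P|$. The Appendix shows that in the cone, for every choice of the $n_i$,
\begin{gather}
P>0,\qquad \partial_tP=-4P,\qquad |S^jP|\le C\LL^jP\quad(j=1,2),\label{P1}\\
|\nabla P|+\sum_in_i^2A_i^2\le C(1+P),\qquad P\le C\max_iA_i^2 .\label{P2}
\end{gather}
The letter $C$ denotes constants which may change from line to line. The last inequality in~(\ref{P1}) says that scale invariance is broken only by logarithms, even in the narrow channels of the potential.

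\section{Quantization: Wheeler-DeWitt equation}

We set $\hbar=1$ and replace $\pi_i$ by $-i\partial/\partial\alpha_i$ in the bracket of~(\ref{ham}). This is the ordering of~\cite{Maceda}, and also the conformal ordering of~\cite{KKP} in its flat representation. It gives
\be
(\Box+P+m)\Psi=0,\qquad\Box=\partial_t^2-\Delta_\beta .\label{WdW}
\ee
Let $\Sol$ be the space of smooth solutions whose Cauchy data at constant $\Omega$ have compact support. It carries the conserved, non-degenerate Klein-Gordon product
$$
(\Psi,\Psi')=i\int(\bar\Psi\Psi'_t-\bar\Psi_t\Psi')\,d\beta .
$$

A remark on the flat vacuum case is needed. The Ansatz $\Psi=e^{ip\alpha_1+iq\alpha_2+i(p+q)\alpha_3}g(\alpha_3)$ leads to $g''=-4pq\,g$. The profile $1/\cosh$ given in~\cite{Maceda} should therefore be $\cosh$, and these separated solutions do not provide the desired decay. We use energy estimates instead. With section 5 in mind we write them for $\beta\in\mathbb R^d$, $d=2$ or $3$, and put $\nu=(d-1)/2$. By linearity we may take $\Psi$ real in this section.

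Multiply $\Psi\in\Sol$ by a smooth function of $\Omega$ equal to $0$ for $\Omega\le0$ and to $1$ for $\Omega\ge1$. The product is the retarded solution for a source $F\in C_c^\infty$. For any sufficiently large $c$, the support of $F$ lies in $|\beta|<t-1$. Slightly more generally, for any such $F$ we let $\Psi$ denote the retarded solution of
\be
(\Box+P+m)\Psi=F_R,\qquad F_R(t,\beta)=R^{-\nu-2}F(t/R,\beta/R).\label{src}
\ee
Here either $R=1$, or $R\ge1$ is arbitrary and $F$ is supported where all $w_i>0$. The second case is needed only in section 4{\it d}. In both cases $P$ is bounded on the support of $F_R$, and {\it the constants below do not depend on $R$}. By finite speed of propagation, $\Psi$ is supported in $|\beta|<t-R$.

\medskip
{\it a) Estimates at constant volume}

Let $\|\cdot\|$ be the $L^2$ norm in $\beta$, and define
$$
[\psi]_T^2=\sup_{t\le T}\int(\psi_t^2+|\nabla\psi|^2+P\psi^2)\,d\beta+\int_1^T\!\!\int P\psi^2\,d\beta\,dt .
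$$
Suppose that $\psi$ is supported in $|\beta|<t-1$ and that $(\Box+P+m)\psi=f+g$, where $f_t=aP\psi+f_1$ with a constant $a\ge0$. Multiplying by $\psi_t$ and using $\partial_tP=-4P$ gives
\begin{multline*}
\frac d{dt}\int\Big[\frac12(\psi_t^2+|\nabla\psi|^2+P\psi^2)-f\psi\Big]+(2+a)\int P\psi^2\\
=\int\big[(g-m\psi)\psi_t-f_1\psi\big].
\end{multline*}
Since $\|\psi(t)\|\le t[\psi]_t$, the term containing $m$ is at most $Cte^{-\gamma t}[\psi]_t^2$. The Cauchy-Schwarz and Gronwall inequalities then yield
\be
[\psi]_T\le C\Big\{\sup_{t\le T}\|P^{-1/2}f\|+\Big(\int_1^T\|P^{-1/2}f_1\|^2dt\Big)^{1/2}+\int_1^T\|g\|\,dt\Big\}.\label{en}
\ee

We apply this successively to $\Psi$, $\Psi_t$, $\Psi_{tt}$ and $S\Psi$. Differentiating~(\ref{src}), and using $\Box S=(S+2)\Box$ and $\partial_tSP=-4SP-4P$, one finds
$$
\begin{array}{c|c|c|c}
\psi&f&a&f_1\\ \hline
\Psi&0&0&0\\
\Psi_t&4P\Psi&4&-16P\Psi\\
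\Psi_{tt}&8P\Psi_t-16P\Psi&8&64P\Psi-48P\Psi_t\\
S\Psi&-(SP+2P)\Psi&0&(4SP+12P)\Psi-(SP+2P)\Psi_t
\end{array}
$$
In each row $g$ consists of $\partial_t^jF_R$ or $(S+2)F_R$, and of terms in which $m$ or a derivative of $m$ multiplies a function already estimated. Thus $\int_1^\infty\|g\|dt\le C$. The first three rows give
\be
[\Psi]_\infty+[\Psi_t]_\infty+[\Psi_{tt}]_\infty\le C,\qquad\|\Psi\|\le Ct .\label{first}
\ee

The last row contains the factor $\LL$, so we must first show that $\Psi$ hardly enters the region where $P$ is large. We use a weighted estimate of Agmon type~\cite{Agmon}. If $-\Delta\psi+P\psi=h$, multiply by $(1+P)^s\psi$, integrate by parts and use $|\nabla P|\le C(1+P)$. For $s=1,2$ this gives
$$
\int(1+P)^s\big[|\nabla\psi|^2+(1+P)\psi^2\big]\le C\int\big[(1+P)^{s-1}h^2+(1+P)^s\psi^2\big].
$$
For $\psi=\Psi$ we have $h=F_R-\Psi_{tt}-m\Psi$, and $\int(1+P)h^2\le C$ by~(\ref{first}). Taking $s=1$ and then $s=2$ bounds $\|(1+P)\Psi\|$ and $\|(1+P)\nabla\Psi\|$ by $Ct$. For $\psi=\Psi_t$ we have $h=(F_R-m\Psi)_t-\Psi_{ttt}+4P\Psi$, so $\|h\|\le Ct$, and $s=1$ gives $\|(1+P)\Psi_t\|\le Ct$. Hence $\|(1+P)\psi\|\le Ct^2$ for $\psi=\Psi,\Psi_t,S\Psi$.

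By considering separately $t^{-12}\le P\le t^{12}$ and the two remaining ranges of $P$, we see that
$$
\LL^jP\le C(\ln2t)^jP+Ct^{-6}(1+P)^2,\qquad j\le3 .
$$
For the same three functions it follows that
\be
\sup_{t\le T}\int\LL^jP\psi^2+\int_1^T\!\!\int\LL^jP\psi^2\le C(\ln2T)^j[\psi]_T^2+C .\label{logs}
\ee
Take $j=2$ and $\psi=\Psi,\Psi_t$. Then~(\ref{P1}), (\ref{en}) and the last row of the table give $[S\Psi]_T\le C\ln2T$. Using~(\ref{logs}) again with $j=3$, we arrive at
\be
\int_1^T\!\!\int\LL^3P\big[\Psi^2+(S\Psi)^2\big]\,d\beta\,dt\le C(\ln2T)^5 .\label{flux}
\ee

\medskip
{\it b) Estimates on hyperboloids}

Write $(t,\beta)=\rho z$, with $z$ on the unit hyperboloid $\Hyp^d$, and put $\tau=\ln\rho$ and $y=t/\rho\ge1$. Then $S=\partial_\tau$ and $dt\,d\beta=\rho^{d+1}d\tau\,dz$. From now on $\Delta$, $\nabla$ and $\|\cdot\|$ refer to $\Hyp^d$. The function $u=\rho^\nu\Psi$ satisfies
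\be
u_{\tau\tau}-\Delta u-\nu^2u+Qu=J-Mu,\label{u}
\ee
where $Q=\rho^2P$, $M=\rho^2m$ and $J=\rho^{\nu+2}F_R$. The source $J$ depends on $R$ only through a translation of $\tau$ by $\ln R$.

On the support of $u$ one has $\tau>\ln R$ and $\rho\le t\le\rho^2$. There $|M|+|M_\tau|\le Ce^{-\tau}$ and $|\partial_\tau^jQ|\le C\LL^jQ$ for $j=1,2$. Moreover~(\ref{flux}), with $T=e^{2\tau}$, gives
$$
I(\tau)\equiv\int_0^\tau\!\!\int\LL^3Q(u^2+u_\tau^2)\,dz\,d\tau'\le C(1+\tau)^5 .
$$
Differentiating~(\ref{u}) in $\tau$ and multiplying by $u_{\tau\tau}$, we obtain
\begin{multline*}
\frac d{d\tau}\int\Big[\frac12\big(u_{\tau\tau}^2+|\nabla u_\tau|^2-\nu^2u_\tau^2+Qu_\tau^2\big)+Q_\tau uu_\tau\Big]\\
=\int\Big[\frac32Q_\tau u_\tau^2+Q_{\tau\tau}uu_\tau+(J-Mu)_\tau u_{\tau\tau}\Big].
\end{multline*}
The spectrum of $-\Delta$ begins at $\nu^2$~\cite{Chavel}, so $\int(|\nabla u_\tau|^2-\nu^2u_\tau^2)\ge0$. Next, $|Q_\tau uu_\tau|\le\frac14Qu_\tau^2+Q_\tau^2Q^{-1}u^2$. The $\tau$-derivative of the last term is bounded by $C\LL^3Q(u^2+u_\tau^2)$, so $\int Q_\tau^2Q^{-1}u^2dz\le CI(\tau)$.

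Let $Y(\tau)=\sup_{s\le\tau}\|u_{\tau\tau}(s)\|$. Since $u$ vanishes for $\tau\le0$, we have $\|u\|+\|u_\tau\|\le(1+\tau)^2Y$. Integrating the identity above therefore gives
$$
Y(\tau)^2\le CI(\tau)+CY(\tau)+C\int_0^\tau(1+s)^2e^{-s}Y(s)^2ds .
$$
By Gronwall's inequality $Y\le C(1+\tau)^{5/2}$. Define
\be
h=(-\Delta+6+Q)u=-u_{\tau\tau}+(6+\nu^2)u+J-Mu ,\label{h}
\ee
where the number 6 is chosen for later convenience. We have shown that
\be
\|u\|+\|u_\tau\|+\|h\|\le C(1+\tau)^5 .\label{key}
\ee

Let $G_\tau=(-\Delta+6+Q)^{-1}$, so that $u=G_\tau h$. Because $Q\ge0$, the maximum principle places its kernel between $0$ and the kernel $G^0$ of $(-\Delta+6)^{-1}$. The latter depends only on the distance $r$. For $d=2$ it has a logarithmic singularity and decays like $e^{-3r}$, and for $d=3$ it equals $e^{-\sqrt7r}/(4\pi\sinh r)$. In both cases it is square integrable, so $|u|\le C(1+\tau)^5$. In other words, on the support of $\Psi$,
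\be
|\Psi|\le C\,(t^2-|\beta|^2)^{-\nu/2}(\ln2t)^5\le C\,t^{-\nu/2}(\ln2t)^5 .\label{decay}
\ee
For $d=2$ this is our first result.

\medskip\noindent
{\bf Theorem 1.} {\it For every class A type, every $\Lambda\in\mathbb R$ and every $\Psi\in\Sol$, one has $\sup_\beta|\Psi|=O(\Omega^{-1/4}\ln^5\Omega)$ as $\Omega\to\infty$. In any region $|\beta|\le\kappa\Omega$ with $\kappa<1$ the bound is $O(\Omega^{-1/2}\ln^5\Omega)$.}

\section{Cosmological constant: the billiard limit}

We now take $d=2$, type VIII or IX, and any $\Lambda$, zero included. The functions $\ell_i=w_i/\rho$ are restrictions of linear forms to $\Hyp^2$. They satisfy
\be
\Delta\ell_i=2\ell_i,\qquad|\nabla\ell_i|^2=\ell_i^2+12,\qquad\nabla\ell_i\cdot\nabla\ell_j=\ell_i\ell_j-12\quad(i\ne j),\label{ell}
\ee
and therefore
\be
(-\Delta+6)(\ell_i\ell_j)=24\quad(i\neq j),\qquad(-\Delta+6)y=4y .\label{24}
\ee
The billiard table $\T=\{\ell_1,\ell_2,\ell_3>0\}$ is an ideal triangle, of area $\pi$.

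In pointwise estimates we label the walls so that $\ell_1\le\ell_2\le\ell_3$ at the point considered. One has $\sum\ell_i=6y$ and $\sum_{i<j}\ell_i\ell_j=12$. Hence $\ell_3\ge2y$, and $\ell_2\le6/y$ in $\T$.

\medskip
{\it a) Comparison of the Green functions}

Let $G_\infty$ be the inverse of $-\Delta+6$ on $\T$ with Dirichlet conditions. Its kernel is extended by zero and lies between $0$ and $G^0$. A Green operator is the increasing limit of the Dirichlet Green operators of bounded subdomains. Its action on the constant function $1$ is therefore bounded by any non-negative supersolution, and~(\ref{24}) gives
\be
G_\infty1\le\ell_1\ell_2/24\le\min\big(\ell_1/4,\,2y^{-2}\big)\quad\mbox{in }\T .\label{bar0}
\ee
A modification of this supersolution, given in the Appendix, shows that for $\rho\ge1$
\be
G_\tau1\le C(y^{-1}+\rho^{-1})^2\quad\mbox{on }\Hyp^2,\qquad G_\tau1\le C/\rho\quad\mbox{outside }\T .\label{bar}
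\ee

Put $\Gamma=G_\tau-G_\infty$, and let $\phi=\Gamma g$ with $g\in C_c^\infty$, $|g|\le1$. The function $\phi$ is bounded and continuous, and $|\phi|\le C/\rho$ outside $\T$. In $\T$,
$$
(-\Delta+6+Q)\phi=-Q\,G_\infty g,\qquad|Q\,G_\infty g|\le\frac{Qw_1}{4\rho}.
$$
Where $w_1\le2\tau$ the last quantity is at most $Q\tau/(2\rho)$. Where $w_1>2\tau$ it is at most $C/\rho$, because $Q\le C\rho^2e^{-2w_1}$ by~(\ref{P2}). We can thus compare $\pm\phi$ with the supersolution $C(1+\tau)/\rho+\epsilon y$, which tends to infinity in the cusps. Letting $\epsilon\to0$ gives
\be
\sup_z\int|\Gamma(z,z')|\,dz'\le C(1+\tau)/\rho .\label{L1}
\ee
As the kernel is symmetric, Schur's test gives the same bound for the norm of $\Gamma$ on $L^2$.

The kernels $G_\infty(z,\cdot)$ and $\Gamma(z,\cdot)$ are dominated by $G^0(z,\cdot)$, so they are bounded in $L^{10}$. We combine the inequality $\|\cdot\|_2\le\|\cdot\|_1^{4/9}\|\cdot\|_{10}^{5/9}$ with~(\ref{bar0})--(\ref{L1}) to find
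\be
\|G_\infty(z,\cdot)\|\le Cy^{-8/9},\qquad\|\Gamma(z,\cdot)\|\le Cy^{-2/3}\Big(\frac{1+\tau}\rho\Big)^{1/9},\label{L2}
\ee
the second bound holding for $y\le\rho$.

Since $\T$ has finite area, $G_\infty$ is Hilbert-Schmidt. The Dirichlet Laplacian of $\T$ thus has an orthonormal basis of real eigenfunctions $f_j$, which we extend by zero, with eigenvalues $\lambda_j=\frac14+\omega_j^2\to\infty$. All $\omega_j$ can be taken strictly positive. Indeed, an eigenfunction with $\lambda=\frac14$ would minimize the Rayleigh quotient of $\Hyp^2$. It would then be analytic on $\Hyp^2$ while vanishing outside $\T$. We define $B$ by $Bf_j=\omega_jf_j$.

The Dirichlet heat kernel at time $s$ is bounded on the diagonal by that of $\Hyp^2$, hence by $1/(4\pi s)$~\cite{Chavel}. Integration against $s^{1/5}e^{-6s}ds$ gives $\sum(\lambda_j+6)^{-6/5}f_j(z)^2\le C$. On the other hand $\sum(\lambda_j+6)^{-2}f_j(z)^2\le Cy^{-16/9}$ by~(\ref{L2}). H\"older's inequality, with weights $\frac14$ and $\frac34$, yields $\sum(\lambda_j+6)^{-9/5}f_j(z)^2\le Cy^{-4/3}$. Consequently, for $g$ in the domain of $B^{9/5}$,
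\be
|g(z)|\le Cy^{-2/3}\|B^{9/5}g\| .\label{sob}
\ee

\medskip
{\it b) The asymptotic state}

Let $\tilde u=G_\infty h$ and $E(\tau)=(1+\tau)^6e^{-\tau}$. From~(\ref{key}), (\ref{L1}) and~(\ref{L2}),
\be
\begin{gathered}
\|B^2\tilde u\|\le C(1+\tau)^5,\qquad\|u-\tilde u\|\le CE(\tau),\\
|u-\tilde u|\le Cy^{-2/3}\rho^{-1/9}(1+\tau)^6\quad\mbox{for }y\le\rho .
\end{gathered}\label{ut}
\ee
For $k\ge1$ let $\Pi_k$ be the orthogonal projection of $L^2(\Hyp^2)$ on the modes with $\omega_j\le k$. Since $\Pi_kh=(B^2+\frac{25}4)\Pi_k\tilde u$, equation~(\ref{h}) becomes
$$
(\partial_\tau^2+B^2)\Pi_ku=\Pi_kJ+r_k,\qquad r_k=\big(B^2+\tfrac{25}4\big)\Pi_k(u-\tilde u)-\Pi_kMu .
$$
The remainder satisfies $\|r_k\|\le Ck^2E(\tau)$ and is integrable in $\tau$. As in Cook's method~\cite{Cook}, we define
\be
v_k(\tau)=\int_0^\infty B^{-1}\sin\big(B(\tau-s)\big)\,(\Pi_kJ+r_k)(s)\,ds .\label{vk}
\ee
The same integral over $[0,\tau]$ equals $\Pi_ku$. The source $J$ vanishes for $\tau\ge\tau_1=\ln R+C$, and for such $\tau$
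\be
\|B(\Pi_ku-v_k)\|+\|\partial_\tau(\Pi_ku-v_k)\|\le Ck^2E(\tau).\label{low}
\ee

Because $\Pi_{k'}r_k=r_{k'}$ for $k'\le k$, the $v_k$ are the partial sums of a single series
\be
v=\sum_j\big(a_je^{-i\omega_j\tau}+b_je^{i\omega_j\tau}\big)f_j .\label{v}
\ee
We measure such series by $|v|_s^2=2\sum_j\omega_j^{2s}(|a_j|^2+|b_j|^2)$. By~(\ref{ut}) and~(\ref{low}),
$$
\|B^2v_k(\tau)\|\le C(1+\tau)^6(1+k^3e^{-\tau}),\qquad\tau\ge\tau_1 .
$$
The integral of $|ae^{-i\omega\tau}+be^{i\omega\tau}|^2$ over a unit interval is at least $(1-|\sin\omega|/\omega)(|a|^2+|b|^2)$, and the $\omega_j$ are bounded away from zero. Using the interval which starts at $\tau_1+3\ln k$, we get $|v_k|_2\le C(1+\ln Rk)^6$. Summing over dyadic ranges of frequencies then gives
\be
|v-v_k|_s\le C_s\,k^{s-2}(1+\ln Rk)^6,\qquad s<2 .\label{high}
\ee
By~(\ref{sob}) the series~(\ref{v}) converges uniformly. Thus $v$ is almost periodic in $\tau$, and $|v|\le Cy^{-2/3}$ for all real $\tau$ when $R=1$.

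Now set $R=1$ and choose $k=\rho^{1/3}$. Splitting $\tilde u-v$ at frequency $k$ and using~(\ref{ut}), (\ref{low}) and~(\ref{high}), we find for $\tau\ge\tau_1$
$$
\|B^{9/5}(\tilde u-v)\|\le C(1+\tau)^6\big(k^{-1/5}+k^{14/5}\rho^{-1}\big)\le C\rho^{-1/20}.
$$
Let $t$ be large. If $y\le\rho$, that is $t\le\rho^2$, then $\tau\geq\tau_1$, and~(\ref{sob}) and~(\ref{ut}) give
$$
|\Psi-\rho^{-1/2}v|\le Cy^{-2/3}\rho^{-11/20}\le Ct^{-11/20}.
$$
If $0<\rho^2<t$, then $\Psi=0$ and $|\rho^{-1/2}v|\le Ct^{-2/3}\rho^{1/6}\le Ct^{-7/12}$. We read $\rho^{-1/2}v$ as zero outside the cone. Altogether,
\be
\sup_\beta\big|\Psi-\rho^{-1/2}v\big|\le Ct^{-11/20},\qquad\sup_\beta|\Psi|\le Ct^{-1/2}.\label{main}
\ee

For fixed $z\in\T$, evaluate~(\ref{main}) at $(\Omega,\beta)=rz$. The uniform continuity of $v$ near $\mathbb R\times\{z\}$ gives $r^{1/2}\Psi-v(\ln r,z)\to0$ as $r\to\infty$. An almost periodic function which tends to zero vanishes identically, so this property determines $v$. Hence $v$ depends linearly on $\Psi\in\Sol$, and depends neither on $c$ nor on the cut-off.

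\medskip
{\it c) The Klein-Gordon product}

By the divergence theorem, the product of two elements of $\Sol$ can be computed on any late hyperboloid, where it reads $i\int(\bar uu'_\tau-\bar u_\tau u')\,dz$. Take again $k=\rho^{1/3}$. By~(\ref{ut}) we have $\|u-\Pi_ku\|\le C(1+\tau)^6\rho^{-2/3}$. The right side of~(\ref{low}) is $C(1+\tau)^6\rho^{-1/3}$, while $\|u\|$ and $\|u_\tau\|$ grow at most like powers of $\tau$. We may thus replace $u,u'$ first by their projections and then by $v_k,v_k'$, with errors tending to zero. In the limit,
\be
(\Psi,\Psi')=(v,v')\equiv2\sum_j\omega_j(\bar a_ja_j'-\bar b_jb_j').\label{KG}
\ee

The product is non-degenerate on $\Sol$, so $\Psi\ne0$ implies $v\ne0$. Then $v(\cdot,z)$ is a non-zero almost periodic function for some $z\in\T$, and $\Omega^{1/2}\sup_\beta|\Psi|$ cannot tend to zero.

\medskip
{\it d) Which billiard states occur}

Let $\mathcal H$ be the Hilbert space of series~(\ref{v}) with $|v|_{1/2}<\infty$. Take $F$ supported where $|\beta|<t-1$ and all $w_i>0$. The solution of~(\ref{src}) agrees at late times with an element of $\Sol$, whose asymptotic state we call $v^R$. Let $J_1$ be the source $J$ for $R=1$, restricted to $\T$, and put
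$$
v^0(\tau)=\int B^{-1}\sin\big(B(\tau-s)\big)J_1(s)\,ds .
$$
Since $r_k=0$ for $\tau\le\ln R$, formula~(\ref{vk}) gives
$$
\big|\Pi_k\big(v^R-v^0(\cdot-\ln R)\big)\big|_1\le Ck^2E(\ln R).
$$
We choose $k=R^{1/3}$. The higher modes are controlled by~(\ref{high}) and by $|v^0|_1<\infty$. It follows that $|v^R-v^0(\cdot-\ln R)|_1\to0$ as $R\to\infty$.

Suppose that the asymptotic states were not dense in $\mathcal H$. Reversing the signs of the $b_j$ in a vector orthogonal to them, we would obtain $v_*\ne0$ with $(v_*,v^R)=0$ for all $F$ and $R$. The almost periodic function $s\mapsto(v_*,v^0(\cdot-s))$ would tend to zero, and so vanish identically. At $s=0$ this says that
$$
\iint\bar v_*J_1\,dz\,d\tau=0 .
$$
We may take $J_1=\chi(\tau)g(z)$, with any $g\in C_c^\infty(\T)$ and any test function $\chi$ supported at sufficiently large $\tau$. Then $\int\bar v_*g\,dz$ vanishes for large $\tau$, and by almost periodicity for all $\tau$. Thus $v_*=0$, a contradiction. This completes the proof of our main result.

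\medskip\noindent
{\bf Theorem 2.} {\it Consider type VIII or IX with any $\Lambda\in\mathbb R$. To each $\Psi\in\Sol$ there corresponds a unique billiard state~(\ref{v}), with $|v|_s<\infty$ for all $s<2$, such that~(\ref{main}) holds for every sufficiently large $c$ as $t\to\infty$. The map $\Psi\mapsto v$ is linear and injective, satisfies~(\ref{KG}), and has dense range in $\mathcal H$. If $\Psi\ne0$, then}
$$
0<\limsup_{\Omega\to\infty}\ \Omega^{1/2}\sup_\beta|\Psi(\Omega,\beta)|<\infty .
$$

\section{Inclusion of a scalar field}

We return to arbitrary $n_i$. A homogeneous field $\Phi$ adds $Ne^{-\zeta}[\frac12\pi_\Phi^2+V(\Phi)e^{2\zeta}]$ to~(\ref{ham}), and we absorb $\Lambda$ into $V$. With $\beta_3=\Phi/\sqrt6$ as a third component of $\beta$, the constraint becomes
$$
\big[\partial_\Omega^2-\Delta_\beta+3W+12e^{-6\Omega}V(\sqrt6\,\beta_3)\big]\Psi=0,\qquad\beta\in\mathbb R^3 .
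$$
We assume that $V$ is real and smooth, and that
\be
|V(\Phi)|+|V'(\Phi)|\le Ce^{\lambda|\Phi|}\quad\mbox{for some }0\le\lambda<\sqrt6 .\label{V}
\ee
No sign is imposed, and all polynomials are allowed.

The function $P$ is unchanged, so~(\ref{P1}) and~(\ref{P2}) still hold. Now $m=12e^{-6\Omega}V-15e^{-4\Omega}$. Since $|\Phi|\le\sqrt6\,t$ in the cone, it satisfies~(\ref{m}) with $\gamma=\min(4,6-\sqrt6\lambda)$. Section 3 used no other property of the potential, so~(\ref{decay}) holds with $\nu=1$.

In the flat case one can say more. There $\Box\Psi=g$ with $g=F-12e^{-6\Omega}V\Psi$. By~(\ref{first}), (\ref{V}) and the support property,
$$
\|g(t)\|_{H^1(\mathbb R^d)}+\|g(t)\|_{W^{1,1}(\mathbb R^d)}\le Ct^{1+d/2}e^{-\gamma t}.
$$
For $d=2,3$ the free wave with data $(0,g)$ is bounded after a time $s$ by $C(1+s)^{-\nu}(\|g\|_{H^1}+\|g\|_{W^{1,1}})$. This is the usual dispersive estimate for $s\ge1$~\cite{vonWahl}, and Sobolev's inequality for $s\le1$. Duhamel's formula now gives $\sup_\beta|\Psi|\le Ct^{-\nu}$. We have obtained the following.

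\medskip\noindent
{\bf Theorem 3.} {\it For every class A type and every potential satisfying~(\ref{V}), each smooth solution with compactly supported data is $O(\Omega^{-1/2}\ln^5\Omega)$ as $\Omega\to\infty$, uniformly in the anisotropy and in $\Phi$. For the flat Kasner-like metric it is $O(\Omega^{-1})$. For that metric with a cosmological constant and no scalar field it is $O(\Omega^{-1/2})$.}

\section{Conclusions}

Vanishing at the singularity turns out to be a property of all smooth wave packets with compactly supported data, in every diagonal class A model. No boundary condition has to be imposed at zero volume to obtain it. For types VIII and IX the quantum billiard is the true limit of the exact equation, with an error that is smaller by a power of $\Omega$. The frequencies are those of the ideal hyperbolic triangle. They are the same for both types and do not depend on $\Lambda$.

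Theorem 2 also identifies the completion of $\Sol$ in the norm $|v|_{1/2}$ with $\mathcal H$. The subspace $b_j=0$ is then a Hilbert space of positive frequency states for the exact Mixmaster equation, with the Klein-Gordon product as its inner product. The idea of defining positive frequency at the singularity is due to Wald and to Higuchi and Wald~\cite{HW}, who used translations in $\Omega$. Here that role is played by dilations. A Hilbert space for Bianchi IX was constructed by other means by Marolf~\cite{Marolf}.

Our statements concern the ordering~(\ref{WdW}) and compactly supported data. We do not claim that the error exponent $11/20$ or the bounds containing logarithms are optimal. The decay verifies DeWitt's criterion but does not describe a bounce, since by~(\ref{KG}) the whole Klein-Gordon flux reaches the singularity. Steeper scalar potentials, and the non-commutative deformation proposed in~\cite{Maceda}, are not covered by these arguments.

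\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

{\it a) Proof of~(\ref{P1}) and~(\ref{P2})}

The identity $\partial_tP=-4P$ and the bound $P\le C\max A_i^2$ follow from $e^{-4\Omega}=(A_1A_2A_3)^{2/3}$. With $D=n_1A_1-n_2A_2$ one has identically
\be
P=3(D-n_3A_3)^2+15e^{-4\Omega}-12n_2n_3A_2A_3 .\label{sq}
\ee
Choose the labels so that $A_1\ge A_2\ge A_3$ at the point considered. Then $A_3\le e^{-2\Omega}$ and $A_2A_3\le e^{-4\Omega}$, so that $P\ge3(D-n_3A_3)^2+3e^{-4\Omega}$. In particular
$$
P>0,\qquad A_2A_3\le e^{-4\Omega}\le P,\qquad A_3\le\sqrt P,\qquad|D|\le2\sqrt P .
$$

Let $\varphi_j(s)=s(1+|\ln s|)^j$ for $j=1,2$, with $\varphi_j(0)=0$. Since $\varphi_j(ss')\le\varphi_j(s)\varphi_j(s')$, an inequality $s\le Cs'$ implies $\varphi_j(s)\le C'\varphi_j(s')$. If $X$ is the exponential of an affine function, then $|S^jX|\le C\varphi_j(X)$. This handles the terms $A_3$, $A_2A_3$ and $e^{-4\Omega}$ in~(\ref{sq}). By the Leibniz rule, (\ref{P1}) will follow from $|S^jD|\le C\varphi_j(|D|)$. There are two cases.

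If $n_1n_2\le0$ or $A_1\ge2A_2$, then $|n_1|A_1+|n_2|A_2\le3|D|$, and the two terms of $D$ can be estimated separately.

Otherwise $|D|=A_1-A_2$ and $A_1^2\le2A_1A_2\le C$. We have $S^jA_i=q_j(A_i)$, where $q_1(A)=A(\ln A-2c)$ and $q_2=q_1q_1'$ do not depend on $i$. The mean value theorem gives $|S^jD|\le C(1+|\ln A_1|)^j|D|$. This is at most $C\varphi_j(|D|)$ because $|D|\le A_1\le C$.

In both cases $\sum n_i^2A_i^2\le C(1+P)$. Since $|\nabla P|\le C\sum n_i^2A_i^2$, we also obtain~(\ref{P2}).

\medskip
{\it b) Proof of~(\ref{bar})}

Let $s(r)=e^r$ for $r\le0$ and $s(r)=1+r$ for $r\ge0$. For a constant $K>0$ and a fixed pair $i\ne j$, put
$$
\sigma_i=\rho^{-1}s(w_i+K),\qquad b=\sigma_i\sigma_j+24\rho^{-2},\qquad\delta=(K+1)/\rho .
$$
We claim that $(-\Delta+6+Q)b\ge24$ for all $\rho\geq1$ if $K$ is large. As $b$ is locally $C^{1,1}$, it suffices to check this almost everywhere.

If $w_i,w_j\ge-K$, then $\sigma_i=\ell_i+\delta$ and $\sigma_j=\ell_j+\delta$. By~(\ref{ell}) and~(\ref{24}),
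$$
(-\Delta+6)(\sigma_i\sigma_j)=24+4\delta(\ell_i+\ell_j)+6\delta^2\ge24 .
$$

If $w_i<-K$, then $w_j>K$ and $\sigma_j=\ell_j+\delta$. From~(\ref{ell}) we get $|\nabla\sigma_j|\le5\rho\sigma_j$ and $|\Delta\sigma_j|\le2\sigma_j$, as well as
$$
|\nabla\sigma_i|^2=(w_i^2+12\rho^2)\sigma_i^2,\qquad\Delta\sigma_i=(w_i^2+2w_i+12\rho^2)\sigma_i .
$$
Thus $|\Delta(\sigma_i\sigma_j)|\le C_0\rho^2(1+w_i^2)\sigma_i\sigma_j$ with an absolute constant $C_0\ge1$. Since $n_i\ne0$, (\ref{P2}) gives $1+P\ge C^{-1}e^{-2w_i}$. We fix $K$ so large that $P\ge C_0(1+w_i^2)$ whenever $w_i<-K$. Then $Q\sigma_i\sigma_j\ge|\Delta(\sigma_i\sigma_j)|$ and $24\rho^{-2}Q\ge24$. The case $w_j<-K$ is symmetric, and the claim follows.

Hence $G_\tau1\le b/24$ for each pair. At a given point we use the two smallest functions $\ell_1\le\ell_2$. In $\T$ we have $\sigma_1\sigma_2\le(6/y+\delta)^2$. Outside $\T$ we have $\ell_1\le0<\ell_2$ and
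$$
\ell_2(\ell_3-|\ell_1|)=12+|\ell_1|\ell_3 .
$$
If $|\ell_1|\le\ell_3/2$ this gives $\ell_2\le12/y+2|\ell_1|$. If not, the same bound follows from $\ell_2\le\ell_3$. Using $s(r)\le e^r$, we conclude that outside $\T$
$$
\sigma_1\sigma_2\le\frac{e^{K-|w_1|}}\rho\Big(\frac{12}y+\frac{2|w_1|+K+1}\rho\Big)\le\frac C\rho\Big(\frac1y+\frac1\rho\Big).
$$
This proves~(\ref{bar}).

\end{document}
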